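# Short proofs of the Kania–Maślany theorems on open multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, direct proofs of the three main theorems of Kania and Maślany on openness of multiplication in Banach algebras, each in a stronger form. Openness at jointly non-degenerate pairs follows from one contraction and needs neither norm-controlled inversion nor a predual. Uniform openness in $C(X)$ for $\dim X\le1$ follows from one quadratic equation, which gives the optimal modulus $\delta=\varepsilon^2$. Failure of uniform openness in $\ell_1(G)$ follows from Fatou's lemma and holds for every infinite abelian group.

## 1. Introduction

Algebras are complex, homomorphisms are unital, compact spaces are non-empty and Hausdorff, and $\dim$ is covering dimension. We write $B(f,\varepsilon)$ for an open ball and $\Phi_A$ for the maximal ideal space of $A$.

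Multiplication in a Banach algebra is *open at* $(f,g)$ if for every $\varepsilon>0$ there is $\delta>0$ such that
$$B(fg,\delta)\subseteq B(f,\varepsilon)\,B(g,\varepsilon).$$
It is *open* if this holds at every pair, and *uniformly open* if $\delta$ can be chosen independently of the pair. Elements $f,g$ of a unital $*$-algebra are *jointly non-degenerate* if $f^*f+g^*g$ is invertible.

### Known results

Kania and Maślany [KM] prove three main theorems.

**Theorem A.** *Let $A$ be a unital Banach $*$-algebra and $i\colon A\to C(X)$ an injective $*$-homomorphism, with $X$ compact, such that $A$ has norm-controlled inversion in $C(X)$. Suppose that $A=C(X)$, or that $A$ is a dual Banach algebra on which $a\mapsto i(a)(x)$ is weak$^*$ continuous for a dense set of $x\in X$. Then multiplication in $A$ is open at all jointly non-degenerate pairs. If, furthermore, $i$ has dense range and multiplication in $A$ is open, then $\dim\Phi_A\le1$.*

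Here *norm-controlled inversion* means that $a$ is invertible whenever $i(a)$ is, and that $\|a^{-1}\|$ is then bounded by a function of $\|a\|$ and $\|i(a)^{-1}\|$.

**Theorem B.** *If $G$ is an abelian group of unbounded exponent, then convolution in $\ell_1(G)$ is not uniformly open.*

**Theorem C.** *For a compact space $X$ the following are equivalent: (i) multiplication in $C(X)$ is open; (ii) it is uniformly open; (iii) $\dim X\le1$. Moreover, one function $\delta(\varepsilon)$ works for all such $X$.*

As far as I know, the proofs in [KM] are the only previous ones in this generality.

- **Theorem A** is proved by a Newton-type scheme with three sequences and a four-part induction, followed by a uniform or weak$^*$ limit. The method goes back to Kowalczyk and Turowska [KT] and to Canarias, Karlovich and Shargorodsky [CKS].
- **Theorem B** is proved with ultrapowers of groups and Banach algebras, divisible groups and dimension theory. It extends the cases $\mathbb Z$ and $\mathbb Q$, due to Draga and Kania [DK]. Flores [F] recently showed that convolution is not even open if $G$ is non-abelian or has an element of infinite order. His abelian argument also uses ultrapowers, and it does not cover torsion groups.
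- **Theorem C** is first proved for $[0,1]$ by a cutting and gluing argument of Behrends. It is then extended to graphs, to metric compacta by Freudenthal's inverse limit theorem, and to all compacta by a theorem of Mardešić. Earlier, Behrends [B] proved openness for $[0,1]$, and Komisarski [K] treated real scalars. The implication (i)⇒(iii) is in [DK], as is the zero-dimensional case with $\delta=\varepsilon^2/4$.

### What is new

We prove the following statements, which contain Theorems A, B and C.

**Theorem A′.** *Let $A$ be a commutative unital Banach algebra.*

1. *If $af+bg=1$ for some $a,b\in A$, then multiplication is open at $(f,g)$.*
2. *Suppose that $A$ is a $*$-algebra with a $*$-homomorphism $i\colon A\to C(X)$ such that $a$ is invertible whenever $i(a)$ is. If multiplication in $A$ is open, then $\dim\Phi_A\le1$.*

**Theorem B′.** *If $G$ is any infinite abelian group, then convolution in $\ell_1(G)$ is not uniformly open.*

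**Theorem C′.** *If $X$ is compact and $\dim X\le1$, then for all $f,g\in C(X)$ and $\varepsilon>0$,*
$$B(fg,\varepsilon^2)\subseteq B(f,\varepsilon)\,B(g,\varepsilon).$$

The main contribution is the proofs. They use no lemma of [KM], and no gluing, inverse limits, weak$^*$ limits or ultrapowers. Two of the conclusions also appear to be new. The radius $\varepsilon^2$ in Theorem C′ is best possible for every $X$, as $f=g=0$ shows. Theorem B′ includes infinite groups of bounded exponent, so it answers the uniform version of [KM, Question 2] for abelian groups.

Section 2 recalls two known facts. Sections 3, 4 and 5 are independent of one another.

## 2. Two known facts

Both facts are also used in [KM]. We include their short proofs.

**Lemma 1** ([DK, Proposition 4.1]). *If multiplication in a commutative unital Banach algebra is open, then the invertible elements are dense.*

*Proof.* By openness at $(f,0)$, some non-zero multiple of $1$ equals $f'g'$ with $f'\in B(f,\varepsilon)$. Then $f'$ is invertible. ∎

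**Lemma 2** (classical; see [R, Proposition 1.7]). *A compact space $X$ has $\dim X\le1$ if and only if the zero-free functions are dense in $C(X)$.*

*Proof.* Let $\dim X\le1$, $F\in C(X)$ and $\eta>0$. By the definition of dimension, $X$ has a finite cover by non-empty open sets $U_j$ such that $\operatorname{diam}F(U_j)<\eta$ and no point lies in three of them. Choose $z_j\ne0$ within $\eta$ of $F(U_j)$, no two on the same real line through $0$. If $(\varphi_j)$ is a subordinate partition of unity, then $\sum_j z_j\varphi_j$ is zero-free and within $2\eta$ of $F$.

For the converse we use Alexandroff's characterisation [E, §3.2]: $\dim X\le1$ if and only if every continuous map $u$ from a closed set $Y\subseteq X$ to the unit circle extends to a continuous map from $X$ to the circle. By Tietze's theorem and density, there is a zero-free $p\in C(X)$ with $|p-u|<1$ on $Y$. Then $|p/u-1|<1$, so $p/u=e^\phi$ for some $\phi\in C(Y)$. Extend $\phi$ continuously to $X$. Then $pe^{-\phi}/|pe^{-\phi}|$ extends $u$. ∎

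## 3. Proof of Theorems A′ and A

**Part 1.** Since $af+bg=1$, every $t\in A$ satisfies
$$(f+bt)(g+at)=fg+t+abt^2 .$$
Let $h\in A$ be so small that $\kappa:=4\|ab\|\,\|h\|<1$, and put $T(t)=h-abt^2$. On the closed ball $\|t\|\le2\|h\|$ we have
$$\|T(t)\|\le(1+\kappa)\|h\|\le2\|h\|,\qquad \|T(t)-T(t')\|=\|ab(t+t')(t-t')\|\le\kappa\|t-t'\|.$$
By the contraction principle, $T$ has a fixed point $t$ in this ball. For this $t$,
$$(f+bt)(g+at)=fg+h,\qquad \|bt\|\le2\|b\|\,\|h\|,\qquad\|at\|\le2\|a\|\,\|h\|.$$
So multiplication is open at $(f,g)$.

**Part 2.** If $a=a^*$, then $i(a)$ is real-valued, so $a-\lambda$ is invertible for every non-real $\lambda$. Hence the Gelfand transform of $a$ is real-valued. The Gelfand image of $A$ is therefore closed under conjugation, and it is dense in $C(\Phi_A)$ by the Stone–Weierstrass theorem. By Lemma 1, the transforms of the invertible elements are dense as well. These transforms are zero-free, so $\dim\Phi_A\le1$ by Lemma 2. ∎

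**Deduction of Theorem A.** The algebra in Theorem A is commutative, because it embeds in $C(X)$. If $d=f^*f+g^*g$ is invertible, apply Part 1 with $a=d^{-1}f^*$ and $b=d^{-1}g^*$. The last assertion of Theorem A is contained in Part 2. ∎

*Remark.* The direction of correction $(b,a)=d^{-1}(g^*,f^*)$ is the one used in [KM], where it is recomputed at every step. Keeping it fixed means that only one element is ever inverted, so no control on norms of inverses is needed. This is the usual device behind the inverse function theorem, and Part 1 can also be seen as an instance of Graves's theorem [G].

## 4. Proof of Theorems C′ and C

We look for factors $f+\alpha t$ and $g+\beta t$, where $|\alpha|=|\beta|=1$ and $t$ is the smaller root of a quadratic. Behrends's argument [KM, Section 4] uses such factors on subintervals where $f$ and $g$ are jointly non-degenerate. The new point is to choose $\alpha$ and $\beta$ according to the perturbation of the product. The two roots then have different moduli at every point of $X$, whatever $f$ and $g$ are.

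**Lemma 3.** *If $r>0$ and $\operatorname{Re}s>0$, then $t^2+st=r$ has exactly one root with $|t|^2<r$. This root depends continuously on $(r,s)$.*

*Proof.* A root with $|t|^2=r$ would give $s=r/t-t=\bar t-t$, which has real part $0$. The product of the two roots is $-r$. Hence one lies strictly inside the circle $|t|^2=r$ and the other strictly outside. The inner root is simple, so it is continuous by the implicit function theorem. ∎

**Step 1: approximate factorisation.** We show that for all $f,g\in C(X)$ and $\varepsilon>0$,
$$B(fg,\varepsilon^2)\subseteq\overline{B(f,\varepsilon)\,B(g,\varepsilon)}.\tag{1}$$

Let $\|h\|<\varepsilon^2$ and $\eta>0$. We use Lemma 2 twice.

- Choose a zero-free $p$ with $\|p-h\|<\eta$ and $\|p\|<\varepsilon^2$. Put $\omega=p/|p|$.
- Choose a zero-free $q$ with $\|q-(f+\omega\bar g)\|<\eta$. Put $\alpha=q/|q|$ and $\beta=\omega\bar\alpha$.

Thus $|\alpha|=|\beta|=1$ and $\alpha\beta=\omega$. Set $s=\bar\alpha f+\bar\beta g+\eta$. Since $\operatorname{Re}(\bar\beta g)=\operatorname{Re}(\beta\bar g)$, at every point of $X$ we have
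$$\operatorname{Re}s=\operatorname{Re}\big(\bar\alpha(f+\omega\bar g)\big)+\eta>\operatorname{Re}(\bar\alpha q)=|q|>0 .$$
Lemma 3 gives $t\in C(X)$ with $t^2+st=|p|$ and $\|t\|^2\le\|p\|<\varepsilon^2$. Hence $f+\alpha t\in B(f,\varepsilon)$ and $g+\beta t\in B(g,\varepsilon)$, and
$$(f+\alpha t)(g+\beta t)=fg+\omega\big((\bar\alpha f+\bar\beta g)t+t^2\big)=fg+p-\eta\omega t .$$
This is within $\eta(1+\varepsilon)$ of $fg+h$. As $\eta$ was arbitrary, (1) follows.

**Step 2: removing the closure.** This is Schauder's iteration from the proof of the open mapping theorem (compare [DK, Lemma 2.1]).

Let $\|k-fg\|<\varepsilon^2$. Choose positive numbers $\varepsilon_0,\varepsilon_1,\dots$ with $\|k-fg\|<\varepsilon_0^2$ and $\sum_n\varepsilon_n<\varepsilon$. Put $(f_0,g_0)=(f,g)$. Given $\|k-f_ng_n\|<\varepsilon_n^2$, use (1) to choose
$$f_{n+1}\in B(f_n,\varepsilon_n),\quad g_{n+1}\in B(g_n,\varepsilon_n)\quad\text{with}\quad\|k-f_{n+1}g_{n+1}\|<\varepsilon_{n+1}^2 .$$
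The two sequences converge to some $f'\in B(f,\varepsilon)$ and $g'\in B(g,\varepsilon)$, and $f'g'=k$. This proves Theorem C′. ∎

**Deduction of Theorem C.** Theorem C′ gives (iii)⇒(ii), with $\delta=\varepsilon^2$ for every $X$. The implication (ii)⇒(i) is trivial. Lemmas 1 and 2 give (i)⇒(iii). ∎

## 5. Proof of Theorems B′ and B

Let $\Gamma$ be the compact dual group of $G$, with Haar probability measure $m$. For $a\in\ell_1(G)$ write $\hat a(\chi)=\sum_x a(x)\overline{\chi(x)}$, so that $a(x)=\int\hat a(\chi)\chi(x)\,dm(\chi)$. We use only basic Fourier analysis, as in [Ru, Chapters 1–2].

**Step 1: there is $a\in\ell_1(G)$ such that the open set $U=\{\hat a\ne0\}$ is dense and $m(U)\le\frac12$.**

First let $G$ be countable. Then $\Gamma$ is metrisable, so it has a dense sequence $(\chi_j)_{j\ge1}$. Since $\Gamma$ is infinite, points have measure zero. Hence $\chi_j$ has an open neighbourhood $V_j$ with $m(V_j)\le2^{-j-1}$.

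Choose $a_j\in\ell_1(G)$ with $\hat a_j\ge0$, $\hat a_j(\chi_j)>0$ and $\hat a_j=0$ off $V_j$. For instance, take $\hat a_j=\mathbf 1_{\chi_jW}*\mathbf 1_W$, where $W$ is a symmetric open neighbourhood of the identity with $\chi_jWW\subseteq V_j$. Its Fourier coefficients are summable by Parseval's identity and the Cauchy–Schwarz inequality. Then $a=\sum_j2^{-j}a_j/\|a_j\|$ has the required properties.

For general $G$, do this on a countably infinite subgroup $H$ and extend $a$ by zero. This replaces $U$ by its preimage under the restriction map $\Gamma\to\widehat H$. That map is a continuous surjective homomorphism of compact groups, so it is open and measure-preserving. The preimage is therefore dense and has the same measure.

**Step 2: the contradiction.** Suppose that convolution is uniformly open. Apply this with $\varepsilon=1$ at the pairs $(na,0)$, $n\ge1$. We obtain a constant $c>0$ and elements $u_n,v_n$ of norm less than $1$ such that $(na+u_n)*v_n=c\cdot1$. That is,
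$$(n\hat a+\hat u_n)\,\hat v_n=c\quad\text{on }\Gamma .$$

Put $w_n=u_n*v_n$, so that $|\hat w_n|\le\|w_n\|\le1$. Off $U$ we have $\hat w_n=c$. At each point of $U$ we have $\hat v_n\to0$, and hence $\hat w_n\to0$. By dominated convergence,
$$w_n(x)\longrightarrow w(x):=c\int_{\Gamma\setminus U}\chi(x)\,dm(\chi)\qquad(x\in G).$$

By Fatou's lemma, $w\in\ell_1(G)$. The continuous function $\hat w$ has the same Fourier coefficients as $c\,\mathbf 1_{\Gamma\setminus U}$, so the two agree almost everywhere. Non-empty open sets have positive measure, so $\hat w=0$ on $U$. Since $U$ is dense, $\hat w=0$ on $\Gamma$. This contradicts $m(\Gamma\setminus U)\ge\frac12$ and proves Theorem B′. ∎

Theorem B follows, because a group of unbounded exponent is infinite.

*Remark.* If $G$ is finite abelian, then $\ell_1(G)$ is isomorphic to $C(\Gamma)$, and Theorem C′ applies. If $G$ is non-abelian, convolution is not open [F, Theorem 1.2]. Thus, for an arbitrary group $G$, convolution in $\ell_1(G)$ is uniformly open if and only if $G$ is finite and abelian. We do not decide whether convolution can be open, though not uniformly, for an infinite abelian torsion group.

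## References

[B] E. Behrends, *Products of $n$ open subsets in the space of continuous functions on $[0,1]$*, Studia Math. 204 (2011).

[CKS] T. Canarias, A. Karlovich and E. Shargorodsky, *Multiplication is an open bilinear mapping in the Banach algebra of functions of bounded Wiener $p$-variation*, Real Anal. Exchange 46 (2021); arXiv:2003.09819.

[DK] Sz. Draga and T. Kania, *When is multiplication in a Banach algebra open?*, Linear Algebra Appl. 538 (2018), 149–165; arXiv:1704.08608.

[E] R. Engelking, *Dimension Theory*, North-Holland, 1978.

[F] F. I. Flores, *The convolution product is generally not an open map*, arXiv:2610.38722 (2026).

[G] L. M. Graves, *Some mapping theorems*, Duke Math. J. 17 (1950), 111–114.

[K] A. Komisarski, *A connection between multiplication in $C(X)$ and the dimension of $X$*, Fund. Math. 189 (2006), 149–154.

[KM] T. Kania and N. Maślany, *Differential embeddings into algebras of topological stable rank 1*, arXiv:2301.02320 (2023).

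[KT] S. Kowalczyk and M. Turowska, *Multiplication in the space of functions of bounded variation*, J. Math. Anal. Appl. 472 (2019), 696–704.

[R] M. A. Rieffel, *Dimension and stable rank in the K-theory of C\*-algebras*, Proc. London Math. Soc. (3) 46 (1983), 301–333.

[Ru] W. Rudin, *Fourier Analysis on Groups*, Interscience, 1962.
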